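\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}
\title{A classification of Ramanujan congruences for eta quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each prime $\ell$ we show that the eta quotients, of all weights and levels, whose coefficients obey a congruence $c(\ell n+a)\equiv 0 \pmod \ell$ fall into finitely many effectively computable families. This answers a question of Sinick, up to a finite computation for each $\ell$. It follows that his bound $\ell\le\max(5,j+4)$ for reciprocals of products of an even number $j$ of eta functions can be replaced by $\ell\le j/2+3$, apart from finitely many primitive reduced cases for each $j$, and that the new bound is optimal. We also prove a structure theorem for congruences modulo prime powers.
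\end{abstract}
\maketitle

\section{Introduction}

The partition function satisfies Ramanujan's three congruences
\begin{gather*}
p(5n+4)\equiv 0 \pmod 5,\qquad p(7n+5)\equiv 0\pmod 7,\\
p(11n+6)\equiv 0\pmod{11}.
\end{gather*}
Accordingly, a series $\sum c(n)q^n$ is said to obey a \emph{Ramanujan congruence} modulo the prime $\ell$ if there is an $a$ with $c(\ell n+a)\equiv0\pmod\ell$ for all $n$. Building on work of Kiming and Olsson \cite{ko}, Ahlgren and Boylan \cite{ab} proved that $p(n)$ has no others.

Put $f_d=\prod_{n\ge1}(1-q^{dn})$. By an \emph{eta quotient} we mean a finite product $\prod_d f_d^{r_d}$ with $r_d\in\Z$, and its \emph{level} is the least common multiple of the $d$ with $r_d\neq0$. To an unordered tuple $A=(a_1,\dots,a_j)$ of positive integers we attach
\[
F_A=\frac1{f_{a_1}\cdots f_{a_j}}=\sum_{n\ge0}c_A(n)q^n,
\]
and we say that $A$ obeys the congruences that $F_A$ does. Sinick \cite[Theorem 1.2]{si} proved that if $j$ is even and $A$ obeys a Ramanujan congruence modulo $\ell$, then
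\begin{equation}\label{sinick}
\ell\mid \operatorname{lcm}(a_1,\dots,a_j)\qquad\text{or}\qquad \ell\le\max(5,j+4).
\end{equation}
He deduced a list of all Ramanujan congruences for the pairs $A=(1,N)$, and he asked for a complete characterization of the tuples $(\ell;a_1,\dots,a_j)$ for which there is a congruence \cite[Question 7.2]{si}.

Later work has bounded $\ell$ for wider classes of series. Dewar \cite{de} treated forms of level four, and Hanson and Smith \cite{hs} extended \eqref{sinick} to eta quotients with a numerator. Choi \cite{ch} showed that a weakly holomorphic form of half-integral weight other than $1/2$ and $3/2$ has Ramanujan congruences at only finitely many primes, and Wang \cite{wa} has settled those two weights. Complete lists are known in special families, such as small powers of $1/f_1$ \cite{bo} and the reciprocals of holomorphic eta quotients of weight $1/2$ \cite{wa2}. These results do not say which eta quotients have a congruence modulo a given prime. That is the problem we take up here.

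There are some trivial operations to set aside. Multiplying by an invertible power series in $q^\ell$ does not affect Ramanujan congruences modulo $\ell$. We may therefore delete the factors $f_d$ with $\ell\mid d$ and change each $r_d$ by a multiple of $\ell$. This turns any eta quotient into $1$ or into $F_A$, where $A$ is \emph{reduced} (for $\ell$): it is nonempty, no entry is divisible by $\ell$, and no entry occurs $\ell$ or more times. We write $bA=(ba_1,\dots,ba_j)$, we write $A\cup A'$ for concatenation, and we call $A$ \emph{primitive} if its entries have greatest common divisor $1$.

For $\ell\ge5$ and $A$ reduced, let
\[
T(A)=\Big\{24n-\sum_i a_i \bmod \ell\ :\ c_A(n)\not\equiv0\pmod \ell\Big\}\subseteq\F_\ell .
\]
We say that $A$ is of \emph{theta type} if the Legendre symbol takes a single value $\varepsilon(A)$ on the nonzero elements of $T(A)$. The standard examples are the reduced tuples attached to $f_1$ and $f_1^3$. The length of a tuple of theta type is always $\equiv-1$ or $-3\pmod\ell$ (Lemma \ref{theta}).

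\begin{theorem}\label{main}
For each prime $\ell$ there is an effectively computable finite set $\cE_\ell$ of primitive reduced tuples with the following property. A reduced tuple $A$, of any length, obeys a Ramanujan congruence modulo $\ell$ if and only if
\[
A=b_1A_1\cup\dots\cup b_sA_s,\qquad A_i\in\cE_\ell,\quad b_i\geq 1,
\]
and one of the following holds:
\begin{itemize}
\item[(i)] $s=1$;
\item[(ii)] $\ell\ge5$, $s=2$, both $A_i$ are of theta type, at least one has length $\equiv-3\pmod\ell$, and $\leg{-b_1b_2}{\ell}\varepsilon(A_1)\varepsilon(A_2)=-1$;
\item[(iii)] $\ell=5$, $s\in\{2,3\}$, every $A_i$ is of theta type and of length $\equiv-3\pmod5$, and the signs $\leg{b_i}{5}\varepsilon(A_i)$ are all equal.
\end{itemize}
\end{theorem}

Neither the length nor the level of $A$ is restricted, and the parity of $j$ plays no role. In particular, a congruence modulo $\ell$ bounds the length of a reduced tuple in terms of $\ell$ alone. The theorem also allows us to halve the bound \eqref{sinick}, at the cost of finitely many exceptions.

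\begin{corollary}\label{half}
Fix $j\ge1$, and consider the pairs $(\ell,A)$ in which $A$ is a primitive reduced tuple of length $j$ that obeys a Ramanujan congruence modulo $\ell$. A prime $\ell$ that occurs in infinitely many pairs satisfies
\begin{equation}\label{new}
5\le\ell\le \frac j2+3,\qquad\text{and}\qquad \ell\mid (j+4)(j+6)\ \text{ if }\ \ell\ge7 .
\end{equation}
If $j$ is even, then all but finitely many pairs satisfy \eqref{new}. Every prime $\ell\ge5$ occurs in infinitely many pairs when $j=2\ell-6$, so the upper bound is optimal.
\end{corollary}

For two factors with arbitrary exponents, the infinite families can be written down.

\begin{corollary}\label{two}
Let $\ell\ge7$ and $\ell\nmid rsN$, and let $N$ exceed an effective constant depending only on $\ell$. Then $f_1^rf_N^s$ obeys a Ramanujan congruence modulo $\ell$ if and only if either $(r,s)\equiv(3,3)\pmod \ell$ and $\leg{-N}{\ell}=-1$, or $(r,s)\equiv(1,3)$ or $(3,1)\pmod \ell$ and $\leg{-3N}{\ell}=-1$.
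\end{corollary}

Theorem \ref{main} comes from a result that applies to all prime powers $Q$. For $F=\sum c(n)q^n\in\Z[[q]]$ and $a\in\Z/Q\Z$, let $I_F(a)$ be the ideal of $\Z/Q\Z$ generated by the $c(n)$ with $n\equiv a\pmod Q$. Thus $c(Qn+a)\equiv0\pmod Q$ for all $n$ exactly when $I_F(a)=0$.

\begin{theorem}\label{split}
For each prime power $Q$ there is a positive integer $M_Q$ with the following property. The factors $f_d^{r_d}$ of any eta quotient $F$ can be grouped so that $F(q)=F_1(q^{b_1})\cdots F_s(q^{b_s})$, where each $F_i$ is an eta quotient of level dividing $M_Q$, and
\begin{equation}\label{conv}
I_F(a)=\sum_{b_1x_1+\dots+b_sx_s\equiv a\ (\mathrm{mod}\ Q)} I_{F_1}(x_1)\cdots I_{F_s}(x_s)\qquad\text{for all }a.
\end{equation}
When $Q$ is prime, $M_Q$ is effectively computable.
\end{theorem}

The inclusion $\subseteq$ in \eqref{conv} holds for any factorization. The content of the theorem is that congruences due to cancellation occur only at bounded level.

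The papers \cite{ko,si,hs} rest on filtrations of modular forms modulo $\ell$. We use that method only for Lemma \ref{theta}. Our main tool is Lemma \ref{key}, a linear independence statement that is uniform in the level. To prove it we expand modular functions at supersingular points, in the spirit of Serre \cite{se}, and use the expansion property of supersingular isogeny graphs that goes back to Mestre and Pizer \cite{pi}.

Section 2 collects what we need about Igusa curves. Section 3 determines the possible sets $T(A)$, and Section 4 contains Lemma \ref{key}. We prove Theorem \ref{split} in Section 5, and Theorem \ref{main} and its corollaries in Section 6. Section 7 describes what remains open.

\section{Modular functions (mod $\ell$) on Igusa curves}

Fix a prime $\ell$ and an integer $n\ge1$. From now on $N$ is prime to $\ell$, and $p$ denotes a prime different from $\ell$. General references for this section are \cite{k73} and \cite[Chapter 12]{km}.

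Let $\mathrm{Ig}_N$ be the smooth complete curve over $\F_\ell$ obtained from the coarse moduli space of triples $(E,C,\iota)$, where $E$ is an elliptic curve, $C$ is a cyclic subgroup of order $N$, and $\iota:\mu_{\ell^n}\hookrightarrow E$. It is geometrically irreducible, and it is Galois over $X_0(N)$ with group $(\Z/\ell^n\Z)^\times/\{\pm1\}$. Let $\cF_N$ be its function field, and let $\cR_N$ be the ring of functions regular away from the supersingular points. Evaluation at the Tate curve, with $C=\mu_N$ and the canonical $\iota$, embeds $\cF_N$ in $\F_\ell((q))$. The operator $V_dh(q)=h(q^d)$, for $\ell\nmid d$, maps $\cF_N$ to $\cF_{Nd}$ and $\cR_N$ to $\cR_{Nd}$. It is the pullback under
\begin{equation}\label{V}
(E,C,\iota)\longmapsto(E/C[d],\,C/C[d],\,\hat\pi^{-1}\iota),
\end{equation}
where $\hat\pi$ is dual to $\pi:E\to E/C[d]$.

Suppose that $p\nmid N$. For $x=(E,C,\iota)$ of level $N$ and a subgroup $B\subset E$ of order $p$, let $\varphi:E\to E/B$ be the quotient map and put $x/B=(E/B,\varphi C,\varphi\iota)$. We will use two observations.
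\begin{itemize}
\item[(a)] The point $(E/B,\varphi C\oplus\ker\hat\varphi,\varphi\iota)$ of level $Np$ lies over $x/B$, and \eqref{V} with $d=p$ sends it to $x$.
\item[(b)] Let $P\ne B$ be another subgroup of order $p$. Since $\hat\varphi$ maps $(E/B)[p]$ onto $B$, the group $\hat\varphi^{-1}(P)$ is cyclic. The point $(E/B,\varphi C\oplus\hat\varphi^{-1}(P),\varphi\iota)$ of level $Np^2$ lies over $x/B$, and \eqref{V} with $d=p$ sends it to $(E,C\oplus P,\iota)$.
\end{itemize}

When $p$ is understood we write $K_s=\F_\ell((q^{p^s}))$. Part (ii) of the next lemma is a form of well-known lemmas of Atkin--Lehner, Ihara and Mazur.

\begin{lemma}\label{fields}
\textup{(i)} If $p\mid N$, then $\cF_{Np^s}$ and $K_s$ are linearly disjoint over $V_{p^s}\cF_N$.

\textup{(ii)} If $p\nmid N$, then $\cF_{Np}\cap K_1=V_p\cF_N$ and $\cF_N\cap K_1=\F_\ell$.

\textup{(iii)} Let $p\nmid N$ and $t\ge0$, and let $v_1,\dots,v_r\in\cF_{Np^{t+1}}$ be linearly independent over $\F_\ell$. If they have the same rank over $K_t$ as over $K_{t+2}$, then they are linearly independent over $K_t$.
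\end{lemma}

\begin{proof}
The degree $[\cF_{Np}:V_p\cF_N]$ is that of the corresponding map $X_0(Np)\to X_0(N)$. It is $p$ if $p\mid N$ and $p+1$ otherwise. Let $J=q^{-1}+\cdots\in\cF_1$ be the modular invariant. The powers $J^i$ with $0\le i<p^s$ are linearly independent over $K_s$. If $p\mid N$ they are therefore a basis of $\cF_{Np^s}$ over $V_{p^s}\cF_N$, and (i) follows.

If $p\nmid N$, then $[\cF_{Np}:\cF_{Np}\cap K_1]$ is at least $p$ and divides $p+1$. This gives the first equality in (ii). Hence any $h\in\cF_N\cap K_1$ equals $V_ph_1$ for some $h_1\in\cF_N$, and (a) shows that $h(x/B)=h_1(x)$ for every $B$. Take a geometric point $y$ whose curve $E$ has transcendental invariant, and a cyclic subgroup $P\subset E$ of order $p^2$. Passing through a point $x$ with curve $E/P[p]$, we find a point with curve $E/P$ at which $h$ has the value $h(y)$. By iteration the same is true for cyclic $P$ of any order $p^{2i}$. As $\operatorname{End}(E)=\Z$, this gives infinitely many nonisomorphic curves. So $h$ has an infinite fibre and is constant.

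For (iii), number the $v_i$ so that $v_1,\dots,v_\rho$ is a basis of their $K_t$-span. By hypothesis it is also a basis of their $K_{t+2}$-span. If $\rho<r$, then $v_r=\sum_{i\le\rho}u_iv_i$ with $u_i\in K_{t+2}$. By (i), $u_i\in V_{p^t}\cF_{Np}$. By (ii), $\cF_{Np}\cap K_2=V_p(\cF_N\cap K_1)=\F_\ell$. Thus the $u_i$ are constants, a contradiction.
\end{proof}

Katz's ring of generalized $\ell$-adic modular functions of level one that are holomorphic at infinity embeds in $\Z_\ell[[q]]$ with torsion-free cokernel. It contains $E_2$, $E_4$ and $E_6$, it is stable under $q\mapsto q^\ell$, and its reduction modulo $\ell$ is the union over $n$ of the rings $\cR_1$. See \cite{k75} and \cite[Chapter V]{k76}. We need the following consequence.

\begin{lemma}\label{katz}
Suppose that $g\in\Z[[q]]$ is a polynomial with rational coefficients in the series $E_2(q^{\ell^i})$, $E_4(q^{\ell^i})$, $E_6(q^{\ell^i})$, $i\ge0$. Then $g\bmod\ell$ lies in $\cR_1$ for all large $n$.
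\end{lemma}

We turn to the supersingular points. Let $k=\F_{\ell^2}$. Every supersingular curve has a model over $k$ with Frobenius $-\ell$. All isogenies between such models are defined over $k$, and we use these models throughout. Fix one of them, $E_0$, and put $\cO=\operatorname{End}(E_0)$, $\cO_\ell=\cO\otimes\Z_\ell$ and $\mathbb B=\cO\otimes\Q$. Let $\Omega_N$ be the set of isomorphism classes of triples $(E,C,\alpha)$, where $E$ is supersingular, $C$ is cyclic of order $N$, and $\alpha:E_0[\ell^\infty]\to E[\ell^\infty]$ is an isomorphism. The group $\cO_\ell^\times$ acts on the right through $\alpha$. Formula \eqref{V}, the notation $x/B$, and (a) and (b) make sense for these triples, with $\alpha$ in place of $\iota$.

Deuring's correspondence (compare \cite{se}) identifies $\Omega_N$ with the compact space
\[
\mathbb B^\times\backslash(\mathbb B\otimes\mathbb A_f)^\times/U_0(N),
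\]
where $U_0(N)\subset\prod_{p\neq\ell}\mathrm{GL}_2(\Z_p)$ is the usual subgroup and has no component at $\ell$. Haar measure gives an $\cO_\ell^\times$-invariant probability measure $\mu$ on $\Omega_N$. The triples lying over a given pair $(E,C)$ have total mass proportional to $1/|\operatorname{Aut}(E,C)|$.

The reduced norm gives a map $\Omega_N\to\Z_\ell^\times$. Let $\Pi$ be the operator on $L^2(\Omega_N)$ that averages over its fibres. Translating a function by an element of $\cO_\ell^\times$ of norm one does not change its image under $\Pi$. Since the norm maps $\cO_\ell^\times$ onto $\Z_\ell^\times$, the operator $\Pi$ sends $\cO_\ell^\times$-invariant functions to constants. For $p\nmid N$ put $T_p\phi(x)=\sum_B\phi(x/B)$, the sum being over the $p+1$ subgroups of order $p$. Then
\begin{equation}\label{ram}
\|T_p(\phi-\Pi\phi)\|\le2\sqrt p\,\|\phi\|\qquad(\phi\in L^2(\Omega_N)).
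\end{equation}
Indeed, $\Pi$ is the projection onto the one-dimensional automorphic representations. By the Jacquet--Langlands correspondence \cite{jl} the other constituents correspond to newforms of weight two and level prime to $p$, and these satisfy the Ramanujan bound $|a_p|\le 2\sqrt p$.

Let $\cG$ over $k[[\xi]]$ be the universal deformation of $E_0[\ell^\infty]$ in characteristic $\ell$. By Igusa's theorem \cite[Section 4.3]{k73}, the embeddings of $\mu_{\ell^n}$ in its generic fibre are classified by a totally ramified field extension $k((\varpi))$ of $k((\xi))$ with Galois group $(\Z/\ell^n\Z)^\times$. We write $\ord$ for the valuation with $\ord\varpi=1$. By the Serre--Tate theorem \cite[Section 2.9]{km}, each $x=(E,C,\alpha)\in\Omega_N$ determines a deformation of $(E,C)$ over $k[[\xi]]$ with $\ell$-divisible group $\cG$. Its invariant is nonconstant, and over $k((\varpi))$ it has a tautological $\iota$. Evaluation at this point is an embedding of fields over $k$,
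\[
\cF_N\otimes k\longrightarrow k((\varpi)),\qquad h\longmapsto h(x).
\]
Isogenies of degree prime to $\ell$ induce isomorphisms of $\ell$-divisible groups. These embeddings are therefore compatible both with forgetting level structure and with \eqref{V}. We say that $h$ \emph{has poles of order at most $m$} if $\ord h(x)\ge-m$ for all $x$. This property is preserved by raising the level and by $V_d$ for $\ell\nmid d$.

The Lubin--Tate action \cite{lt} of $\gamma\in\cO_\ell^\times$ on $k[[\xi]]$ and $\cG$ extends to a $k$-automorphism $\sigma_\gamma$ of $k((\varpi))$ which preserves $\ord$, does not depend on $N$, and satisfies
\begin{equation}\label{action}
h(x\gamma)=\sigma_\gamma(h(x)).
\end{equation}
In particular $\ord h(x)$ depends only on $(E,C)$.

\begin{lemma}\label{local}
\textup{(i)} There is a $\gamma\in\cO_\ell^\times$ of norm one with $\sigma_\gamma^i\xi\ne\xi$ for all $i\ge1$.

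\textup{(ii)} If $h\in\cR_N\otimes k$ is nonzero, then $\int_{\Omega_N}\ord h(x)\,d\mu\le0$.
\end{lemma}

\begin{proof}
(i) Choose $\beta\in\cO$ of degree prime to $\ell$, no positive power of which is an integer. For example, take $\beta=1+\ell b\beta_0$ with $\beta_0\notin\Z$ and $b\in\Z$ such that $\beta/\bar\beta$ is not a root of unity. Put $\gamma=\beta^2/\deg\beta$. If $\sigma_\gamma^i\xi=\xi$, then $\gamma^i$ lifts to $\cG$. By Serre--Tate, $\beta^{2i}$ then lifts to the universal deformation of $E_0$. But a curve with nonconstant invariant has endomorphism ring $\Z$.

(ii) The product $h'$ of the translates of $h$ under $(\Z/\ell^n\Z)^\times$ is a nonzero function on $X_0(N)$. It is regular away from the supersingular points, so the sum of its orders at those points is at most $0$. By total ramification, $\ord h(x)$ is the $\xi$-adic order of $h'(x)$. That is $\frac12|\operatorname{Aut}(E,C)|$ times the order of $h'$ at the point $(E,C)$ of $X_0(N)$. The claim follows from the description of $\mu$.
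\end{proof}

\section{Determination of the set $T(A)$}

For a reduced tuple $A$, let $S(A)\subseteq\F_\ell$ be the set of residues of those $n$ with $c_A(n)\not\equiv0\pmod\ell$. Thus $A$ obeys a Ramanujan congruence exactly when $S(A)\ne\F_\ell$. If $a$ is the least entry of $A$, then $c_A(a)$ is its multiplicity. Hence $0,a\in S(A)$, and
\begin{equation}\label{atleast2}
|S(A)|\ge2 .
\end{equation}
For $\ell\ge5$ we have $T(A)=24S(A)-\sum a_i$. The next lemma is essentially contained in the arguments of \cite[Proposition 3]{ko} and \cite[Sections 3 and 4]{si}. We give a proof because we need it for every length $j$.

\begin{lemma}\label{theta}
Let $\ell\ge5$, and let $A$ be reduced of length $j$.

\textup{(i)} The set $T(A)$ is stable under multiplication by nonzero squares. Hence $T(A)\setminus\{0\}$ is a full class of residues or of nonresidues if $A$ is of theta type, and is $\F_\ell^\times$ otherwise.

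\textup{(ii)} If $A$ is of theta type, then either $j\equiv-1\pmod\ell$ and $0\in T(A)$, or $j\equiv-3\pmod\ell$ and $0\notin T(A)$.
\end{lemma}

\begin{proof}
We work with modular forms modulo $\ell$ for $\Gamma_1(N)$, where $N=12\operatorname{lcm}(a_i)$. Let $\theta=q\,d/dq$, and let $w$ denote the filtration. We use the following facts from \cite[Section 4]{gr}. Forms whose weights are distinct modulo $\ell-1$ are linearly independent. A nonzero form has filtration below its weight exactly when it vanishes at all supersingular points. If $\ell\nmid w(g)$, then $\theta g\neq0$ and $w(\theta g)=w(g)+\ell+1$. If $\ell\mid w(g)$ and $\theta g\ne0$, then $w(\theta g)=w(g)+\ell+1-s(\ell-1)$ with $s\ge1$; we call this a drop of size $s$.

Let $f$ be the reduction of $\prod_i\Delta(a_iz)^{(\ell^2-1)/24}$, which has weight $\kappa=j(\ell^2-1)/2$. Then $f=q^{(\ell^2-1)\sum a_i/24}F_A\cdot F_A^{-\ell^2}$. So the part $f_{(a)}$ of $f$ with exponents $\equiv a\pmod\ell$ is nonzero exactly when $24a\in T(A)$. Put $h=(\ell-1)/2$. For $a\ne0$,
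\[
f_{(a)}=-\sum_{i=1}^{h}a^{-i}\Big(\theta^if+\leg a\ell\theta^{i+h}f\Big).
\]
The summands have distinct weights modulo $\ell-1$. Whether $f_{(a)}$ vanishes therefore depends only on $\leg a\ell$. Together with \eqref{atleast2}, this proves (i).

For (ii), note that $\theta f/f$ is a combination of the $E_2(a_iz)$, and so is a modular form modulo $\ell$. By induction so is each $\theta^if/f$, and hence so is $f_{(0)}/f=1-\theta^{\ell-1}f/f$. Since $f$ has no supersingular zeros, we conclude that $w(f)=\kappa$ and that
\begin{equation}\label{lower}
w(\theta^if)\ge\kappa\quad(i\geq 1),\qquad w(f_{(0)})\ge\kappa\ \text{ if }f_{(0)}\ne0 .
\end{equation}

Let $g=\theta^{\ell-1}f=f-f_{(0)}$. Since $A$ is of theta type, $\theta^hg=\pm g\neq 0$. If $s_1,\dots,s_u$ are the sizes of the drops in $h$ consecutive steps of the periodic sequence $w(\theta^ig)$, then $\sum s_i=(\ell+1)/2$. After a drop of size $s$ the filtration is $\equiv s+1\pmod\ell$, so the next drop comes $\ell-s$ steps later. Thus $\sum(\ell-s_i)=h$, which forces $u=1$. The filtrations in a period are therefore $w_0+i(\ell+1)$ for $0\le i<h$, in this order, where $w_0\equiv(\ell+3)/2\pmod\ell$ and $w_0\ge\kappa$. As $w(\theta g)=w(\theta f)\le\kappa+\ell+1$, there are two cases.

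Suppose that $w(\theta f)=w_0+\ell+1$. Then $w(g)=w_0=\kappa$, so $j\equiv-3\pmod\ell$. If $f_{(0)}=f-g$ were nonzero, it would have filtration $\kappa$ by \eqref{lower}. This is impossible, because $\theta f_{(0)}=0$ and $\ell\nmid\kappa$.

Suppose that $w(\theta f)=w_0$. If $\ell\mid\kappa$, then \eqref{lower} allows only a drop of size $1$ from $f$ to $\theta f$. This gives $w_0\equiv2\pmod\ell$, which is false. Hence $w_0=\kappa+\ell+1$ and $j\equiv-1\pmod\ell$. Since $w(g)\ge w_0>w(f)$, we have $f_{(0)}\ne0$.
\end{proof}

\section{A lemma about linear independence over $\F_\ell((q^p))$}

The point of the following lemma is that the constant does not depend on $N$.

\begin{lemma}\label{key}
Given $\ell$, $n$ and positive integers $r$ and $m$, there is an effectively computable constant $C_0$ with the following property. Let $v_1,\dots,v_r\in\cR_N$ be linearly independent over $\F_\ell$, with poles of order at most $m$. Then for every prime $p>C_0$ with $p\nmid N\ell$, they are linearly independent over $\F_\ell((q^p))$.
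\end{lemma}

\begin{proof}
Take $\gamma$ as in Lemma \ref{local}(i) and write $\sigma=\sigma_\gamma$. Put
\[
D=2m\ell^{2r},\qquad c=\max_{1\le i\le D}\ord(\sigma^i\xi-\xi),\qquad C_0=64(D+1)^2\ell^{2r(Dc+1)} .
\]
The series $\sigma\xi$ can be computed to any precision from the universal formal group law, so $c$ and $C_0$ are effectively computable. Since $\sigma^i\varpi-\varpi$ divides $\sigma^i\xi-\xi$ in $k[[\varpi]]$, we have
\begin{equation}\label{sep}
\ord(\sigma^i\varpi-\sigma^{i'}\varpi)\le c\qquad(0\le i<i'\le D).
\end{equation}

\emph{Step 1: many points are good.} Call $y\in\Omega_N$ \emph{good} if $m+\ord\sum_t\lambda_tv_t(y)\le D$ for every nonzero $\lambda\in k^r$. For fixed $\lambda$ the left side is nonnegative, and its mean is at most $m$ by Lemma \ref{local}(ii). So it exceeds $D$ on a set of measure at most $m/D$. Summing over $\lambda$, we see that the good points have measure at least $1/2$. By \eqref{action} they form an $\cO_\ell^\times$-invariant set.

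\emph{Step 2: no hyperplane contains almost all values.} For $u\in k[[\varpi]]^r$ with $u\not\equiv0\pmod\varpi$, let
\[
Z_u=\Big\{y\in\Omega_N:\ \ord\sum_tu_tv_t(y)>Dc-m\Big\}.
\]
This set depends only on $u$ modulo $\varpi^{Dc+1}$. Hence there are at most $\ell^{2r(Dc+1)}$ different sets $Z_u$.

We claim that if $y$ is good, then $y\gamma^i\notin Z_u$ for some $0\le i\le D$. Write $\varpi^mv_t(y)=g_t(\varpi)$ with $g_t\in k[[Y]]$, and put $\Phi(Y)=\sum_tu_tg_t(Y)\in k[[\varpi]][[Y]]$. By \eqref{action},
\[
\ord\sum_tu_tv_t(y\gamma^i)=\ord\Phi(\sigma^i\varpi)-m .
\]
Because $y$ is good, the reduction of $\Phi$ modulo $\varpi$ vanishes to order at most $D$ at $Y=0$. By Weierstrass preparation, $\Phi$ is a unit times a monic polynomial of degree at most $D$. By \eqref{sep}, each root $\rho$ of this polynomial satisfies $\ord(\sigma^i\varpi-\rho)>c$ for at most one of the $D+1$ values of $i$. So $\ord\Phi(\sigma^i\varpi)\le Dc$ for some $i$, as claimed.

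Let $\phi_u$ be the characteristic function of $Z_u$. The claim says that $\sum_{i=0}^D(1-\phi_u(y\gamma^i))$ is at least the characteristic function of the good set. Applying $\Pi$ and using Step 1 gives
\begin{equation}\label{deficit}
\Pi\phi_u\le1-\delta,\qquad\text{where }\ \delta=\frac1{2(D+1)} .
\end{equation}

\emph{Step 3: expansion.} Let $X_u$ be the set of $x\in\Omega_N$ such that $x/B\in Z_u$ for at least $p$ of the $p+1$ subgroups $B$ of order $p$. Since $p>C_0>2/\delta$, \eqref{deficit} shows that on $X_u$ we have
\[
T_p(\phi_u-\Pi\phi_u)\ge p-(p+1)(1-\delta)\ge p\delta/2 .
\]
By \eqref{ram}, $\mu(X_u)\le16/(p\delta^2)$. The union of all the $X_u$ thus has measure at most $C_0/p<1$.

\emph{Step 4: conclusion.} Suppose that the $v_t$ are linearly dependent over $\F_\ell((q^p))$. By Lemma \ref{fields}(i) there is a relation $\sum_t(V_ph_t)v_t=0$ in $\cF_{Np^2}$, with $h_t\in\cF_{Np}$ not all zero. Let $x=(E,C,\alpha)\in\Omega_N$ be arbitrary. Choose $P\subset E$ of order $p$, and put $x^+=(E,C\oplus P,\alpha)$. Evaluating the relation at the points described in (b) of Section 2 gives
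\[
\sum_th_t(x^+)\,v_t(x/B)=0\qquad\text{for all }B\ne P .
\]
The vector $(h_t(x^+))_t$ is nonzero, because evaluation is injective. Scaling it by a power of $\varpi$ gives a vector $u$ as in Step 2 with $x\in X_u$. So the sets $X_u$ cover $\Omega_N$, contrary to Step 3.
\end{proof}

\section{Proof of Theorem \ref{split}}

Write $Q=\ell^e$. For $g\in\Z((q))$ let $\val g$ be the least $\ell$-adic valuation of a coefficient. If $g\neq0$, let $g^\flat\in\F_\ell((q))$ be the reduction of $\ell^{-\val g}g$. In this section $G_a$ denotes the part of a series $G$ with exponents $\equiv a\pmod Q$. The \emph{components} of $G$ are the series $G_a^\flat$ with $\val G_a<e$. They have disjoint supports, so they are linearly independent over $\F_\ell$.

We first show that Lemma \ref{key} applies to components, however many factors the eta quotient has. For $Q=\ell$ the Witt vectors in the proof are just reductions modulo $\ell$.

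\begin{lemma}\label{poles}
There are $n$ and $m$, depending only on $Q$, with the following property. If the prime-to-$\ell$ part of the level of an eta quotient $G$ divides $N$, then for each component $G_a^\flat$ the quotient $G_a^\flat/G$ lies in $\cR_N$ and has poles of order at most $m$. For $Q=\ell$, both $n$ and $m$ are effectively computable.
\end{lemma}

\begin{proof}
Factors $f_d$ with $Q\mid d$ do not affect $G_a/G$, so we may assume that there are none. Define $\psi_i\in\Z[[q]]$ by
\[
\Psi(q,T)=\frac{f_1(q(1+T))}{f_1(q)}=1+\sum_{i\ge1}\psi_i(q)T^i .
\]
Since $\theta f_1/f_1=(E_2-1)/24$, each $\psi_i$ lies in $\Q[E_2,E_4,E_6]$. If $G=\prod f_d^{r_d}$, then
\[
\frac{G(q(1+T))}{G(q)}=\prod_d\Psi\big(q^d,(1+T)^d-1\big)^{r_d}.
\]
The coefficient of $T^i$ on the right is an integer polynomial of degree at most $i$ in the $\psi_{i'}(q^d)$ with $i'\le i$. Now reduce modulo $Q$ and $(1+T)^Q-1$. Then $T^{eQ}=0$, and the left side becomes $\sum_a(1+T)^aG_a/G$. It follows that $G_a/G$ is congruent modulo $Q$ to an integer polynomial of degree less than $eQ$ in the $\psi_i(q^d)$ with $i<eQ$.

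By Dwork's lemma, each $g\in\Z[[q]]$ determines a Witt vector over $\Z[[q]]$ with ghost components $g(q),g(q^\ell),g(q^{\ell^2}),\dots$. Reducing and truncating gives a ring homomorphism $\omega:\Z[[q]]\to W_e(\F_\ell[[q]])$, which kills $Q$ and commutes with $q\mapsto q^d$. Number the Witt coordinates from $0$. If $\val g=b<e$, then coordinate $b$ of $\omega(g)$ is $(g^\flat)^{\ell^b}$.

By Lemma \ref{katz} there are $n$ and $m_0$ such that all coordinates of the finitely many vectors $\omega(\psi_i(q^{\ell^t}))$, with $i<eQ$ and $t<e$, lie in $\cR_1$ and have poles of order at most $m_0$. Let $W(x)$ be the set of vectors in $W_e(\cR_N)$ whose coordinate $b$ has poles of order at most $x\ell^b$ for every $b$. The polynomials defining Witt addition and multiplication are isobaric. Hence $W(x)$ is an additive group and $W(x)W(x')\subseteq W(x+x')$. Each $\omega(\psi_i(q^d))$ that occurs above is in $W(m_0)$, so $\omega(G_a/G)\in W(m)$ with $m=eQm_0$.

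Thus $(G_a^\flat/G)^{\ell^b}$, where $b=\val G_a$, lies in $\cR_N$ and has poles of order at most $m\ell^b$. Moreover $\cF_N\cap\F_\ell((q^\ell))=\cF_N^\ell$, because $[\cF_N:\cF_N^\ell]=\ell$ and $J\notin\F_\ell((q^\ell))$. We may therefore extract the root in $\cR_N$.

Finally let $Q=\ell$. Only $\psi_1,\dots,\psi_{\ell-1}$ modulo $\ell$ are involved. For $\ell\ge5$ these are explicit polynomials over $\F_\ell$ in $E_2\equiv E_{\ell+1}$, $E_4$ and $E_6$. We can take $n=1$, and then a form of weight $\kappa$ has poles of order at most $\kappa$. For $\ell\le3$ they are polynomials in $X=(1-E_6)/504$ and $\theta X\equiv\Delta\equiv1/J$. Here we can take $n=3$, and the relation $X-X^\ell\equiv\Delta$ bounds the poles of $X$.
\end{proof}

Say that a factorization $F=GH$ \emph{splits} if $I_F(c)=\sum_{a}I_G(a)I_H(c-a)$ for all $c\in\Z/Q\Z$.

\begin{lemma}\label{criterion}
If $H\in\Z[[q^{p^s}]]$ and the components of $G$ are linearly independent over $K_s$, then $F=GH$ splits.
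\end{lemma}

\begin{proof}
We have $F_c=\sum_aG_aH_{c-a}$. Let $b$ be the least value of $\val G_a+\val H_{c-a}$. We must show that $\val F_c=b$ if $b<e$. The reduction of $\ell^{-b}F_c$ is the sum of $G_a^\flat H_{c-a}^\flat$ over the $a$ that attain the minimum. The $H_{c-a}^\flat$ are nonzero elements of $K_s$, so this sum is nonzero.
\end{proof}

Lemma \ref{key} will deal with large primes in the level. The next lemma deals with high powers of small primes. Put $L=2e^2Q$.

\begin{lemma}\label{powers}
Let $F=\prod f_d^{r_d}$ and let $p\ne\ell$ be prime. There is an $s$ with $2\le s\le L$ such that $F=GH$ splits, where $H$ is the product of the factors $f_d^{r_d}$ with $p^s\mid d$.
\end{lemma}

\begin{proof}
For $1\le i\le e$, the ring $(\Z/\ell^i\Z)((q^{p^s}))$ is local and Artinian, with residue field $K_s$. Let $\lambda_i(s)$ be the length of the module over this ring generated by the $F_a$ inside $(\Z/\ell^i\Z)((q))$, and put $\lambda_0(s)=0$. Then $1\le\lambda_i(s)\le iQ$ for $i\geq1$. A composition series of the module for $s+1$ generates a filtration of the module for $s$ whose quotients have length at most one. So $\lambda_i(s)\le\lambda_i(s+1)$. As $\sum_i\lambda_i(s)$ lies between $1$ and $e^2Q$, there is a $t\in\{0,2,\dots,L-2\}$ with
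\begin{equation}\label{stable}
\lambda_i(t)=\lambda_i(t+2)\qquad(0\le i\le e).
\end{equation}
Define $G$ and $H$ as in the statement, with $s=t+2$. Since $H^{\pm1}\in\Z[[q^{p^{t+2}}]]$, the modules in \eqref{stable} are also generated by the $G_a$.

We show by induction on $i\le e$ that the $G_a^\flat$ with $\val G_a<i$ are linearly independent over $K_t$. This is vacuous for $i=0$. Assume it for some $i<e$, and let $t'\in\{t,t+2\}$. If a sum $\sum u_aG_a$ with $u_a\in\Z((q^{p^{t'}}))$ is divisible by $\ell^i$, then so is each term. Otherwise the terms of least valuation would give a relation contrary to the inductive hypothesis. It follows that $\lambda_{i+1}(t')-\lambda_i(t')$ is the rank over $K_{t'}$ of the $G_a^\flat$ with $\val G_a\le i$. By \eqref{stable} this rank is the same for $t'=t$ and $t'=t+2$. By Lemma \ref{poles} the quotients $G_a^\flat/G$ lie in $\cF_{Np^{t+1}}$ for some $N$ prime to $p\ell$. Lemma \ref{fields}(iii) now completes the induction.

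Thus the components of $G$ are linearly independent over $K_t$, and hence over $K_{t+2}$. Lemma \ref{criterion} finishes the proof.
\end{proof}

We can now prove Theorem \ref{split}. Take $n$ and $m$ from Lemma \ref{poles}. Let $C_0$ be the largest of the constants of Lemma \ref{key} for $r\le Q$, and put
\[
M_Q=Q\prod_{p\le C_0,\ p\ne\ell}p^{L-1}.
\]
We use induction on the number of $d$ with $r_d\ne0$, the case $F=1$ being trivial. Since $I_{F(q^b)}(a)=\sum_{bx\equiv a}I_F(x)$, we may assume that these $d$ have greatest common divisor $1$. If the level of $F$ divides $M_Q$, take $s=1$. Otherwise it is enough to divide the factors of $F$ into two nonempty groups such that $F=GH$ splits, for then \eqref{conv} for $G$ and $H$ gives \eqref{conv} for $F$. At least one of the following cases occurs, and in each of them $G$ is nonempty because the $d$ have no common factor.
\begin{itemize}
\item Some $d$ is divisible by $Q$. Take $H=f_d^{r_d}$. Then $F_a=G_aH$ for all $a$, and $F=GH$ splits.
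\item Some $d$ is divisible by $p^L$, with $p\ne\ell$. Apply Lemma \ref{powers}.
\item Some $d$ is divisible by a prime $p>C_0$, with $p\neq\ell$. Let $G$ be the product of the factors with $p\nmid d$. By Lemmas \ref{poles} and \ref{key}, the components of $G$ are linearly independent over $\F_\ell((q^p))$. Apply Lemma \ref{criterion}.
\end{itemize}
This proves the theorem. \qed

\section{Proof of Theorem \ref{main}}

Let $\cE_\ell$ be the set of primitive reduced tuples whose entries divide $M_\ell$ and which obey a Ramanujan congruence modulo $\ell$. It is finite, since no entry occurs $\ell$ times. To compute it, along with the sets $T(A)$, one must decide for finitely many tuples whether a given $G_a/G$ vanishes modulo $\ell$, where $G=F_A$ and $Q=\ell$. By Lemma \ref{poles} this function has effectively bounded degree on $\mathrm{Ig}_N$. So, as in Sturm's theorem, an effectively bounded number of coefficients decides the matter.

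For any decomposition $A=b_1A_1\cup\dots\cup b_sA_s$ of a reduced tuple, the $b_i$ are prime to $\ell$ and
\begin{equation}\label{sumset}
S(A)\subseteq b_1S(A_1)+\dots+b_sS(A_s).
\end{equation}
Theorem \ref{split} with $Q=\ell$ provides a decomposition for which \eqref{sumset} is an equality and the entries of each $A_i$ divide $M_\ell$. We may take the $A_i$ to be primitive. If $S(A)\ne\F_\ell$, then equality forces $S(A_i)\neq\F_\ell$, so each $A_i$ lies in $\cE_\ell$. It remains to show that, for $A_i\in\cE_\ell$, the sum in \eqref{sumset} is a proper subset of $\F_\ell$ exactly in cases (i)--(iii).

This is clear for $s=1$, so let $s\ge2$. We use \eqref{atleast2} and the Cauchy--Davenport inequality $|X+Y|\ge\min(\ell,|X|+|Y|-1)$. For $\ell\le3$ they show that the sum is $\F_\ell$. For $\ell\ge5$ we may work with the sets $Y_i=b_iT(A_i)$ instead. If some $A_i$ is not of theta type, then $|Y_i|\ge\ell-1$ by Lemma \ref{theta}(i), and the sum is $\F_\ell$. So suppose that every $A_i$ is of theta type. Then $Y_i$ consists of the elements with Legendre symbol $\leg{b_i}\ell\varepsilon(A_i)$, together with $0$ exactly when $A_i$ has length $\equiv-1\pmod\ell$. For $s=2$ it follows that $0\notin Y_1+Y_2$ if and only if (ii) holds.

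Let $\ell\ge7$. For $b,b',c\in\F_\ell^\times$, the equation $bx^2+b'y^2=c$ has at least $\ell-1$ solutions, and at most four of them have $xy=0$. Hence $Y_1+Y_2\supseteq\F_\ell^\times$. For $s=2$ the sum is therefore proper exactly in case (ii), and for $s\ge3$ it is $\F_\ell$.

Let $\ell=5$, and put $R=\{\pm1\}$ and $R'=\{\pm2\}$. Then
\[
R+R=\{0,\pm2\},\qquad (R\cup\{0\})+R=\F_5,\qquad R+R'=R+R+R=\F_5^\times,
\]
and multiplying by $2$ gives the same identities with $R$ and $R'$ exchanged. For $s=2$ this leaves exactly (ii) and (iii). For $s\ge3$, Cauchy--Davenport shows that a proper sum requires $s=3$ and $|Y_i|=2$ for all $i$. If both $R$ and $R'$ occur, the sum is $\F_5$. Otherwise it is $\F_5^\times$, and we are in case (iii). \qed

\begin{proof}[Proof of Corollary \ref{half}]
Case (i) of Theorem \ref{main} contains only finitely many primitive tuples. So a prime that occurs infinitely often falls under (ii) or (iii). Then $\ell\ge5$, and by Lemma \ref{theta}(ii) each of the $s\ge2$ blocks has length at least $\ell-3$. Hence $j\ge2\ell-6$. For $\ell\ge7$ we are in case (ii), so $j\equiv-4$ or $-6\pmod\ell$. This proves \eqref{new}. If $j$ is even, then only finitely many primes occur at all, by \eqref{sinick}.

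Let $A_0$ consist of $\ell-3$ ones, so that $F_{A_0}=f_1^3/f_1^\ell$. Jacobi's identity $f_1^3=\sum_{i\ge0}(-1)^i(2i+1)q^{i(i+1)/2}$ shows that $A_0$ is of theta type with $\varepsilon(A_0)=\leg3\ell$. By \eqref{sumset}, the primitive reduced tuple $A_0\cup bA_0$ of length $2\ell-6$ obeys a Ramanujan congruence whenever $b>1$ and $\leg{-b}\ell=-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{two}]
The reduced tuple attached to $f_1^rf_N^s$ is $A_1\cup NA_2$, where $A_1$ and $A_2$ consist of ones and have lengths $\equiv-r$ and $\equiv-s\pmod\ell$. If $N>M_\ell$, then Theorem \ref{split} must separate the two factors, so \eqref{sumset} is an equality for this decomposition. By the proof above, there is a congruence exactly when the conditions in (ii) hold. Lemma \ref{theta}(ii) then requires each of $r$ and $s$ to be $\equiv1$ or $3\pmod\ell$. By the identities of Euler and Jacobi, the tuples attached to $f_1$ and $f_1^3$ are of theta type, with signs $1$ and $\leg3\ell$. The result follows.
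\end{proof}

\section{Conclusion}

Our value of $M_\ell$ is far too large for a computer search, and we have not listed the sets $\cE_\ell$. The families (ii) and (iii) would become fully explicit if one knew the tuples of theta type. The eta quotients that are unary theta functions, classified by Lemke Oliver \cite{lo}, supply examples.

\begin{question}
For $\ell\ge7$, does every tuple of theta type arise, by reduction and rescaling, from an eta quotient that is a unary theta series of weight $1/2$ or $3/2$?
\end{question}

For odd $j$, Corollary \ref{half} gives finitely many primitive reduced tuples for each $\ell>j/2+3$, and Choi's theorem gives finitely many primes for each tuple. We have not proved that the number of such pairs is finite.

\begin{question}
For odd $j$, is there a bound depending only on $j$ for the primes $\ell$ modulo which some reduced tuple of length $j$ obeys a Ramanujan congruence?
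\end{question}

\end{document}
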